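# Iterative Sets as Normal Forms of Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gylterud's theorem that the iterative sets, with the identity type as equality, model constructive set theory and are equivalent to the cumulative hierarchy of the book "Homotopy Type Theory". One induction shows that each of Aczel's trees is bisimilar to exactly one iterative set. Extensionality, smallness of equality, closure under images and the description as a quotient are immediate consequences. The proof uses no theory of multisets, and never computes the identity type of the type of trees.

# 1 Introduction

Aczel (1978) interpreted sets in type theory as well-founded trees whose branching types lie in a universe $U$. On the type $M$ of such trees, equality of sets is a defined relation, bisimulation. Gylterud (2016b) found that, when $U$ is univalent, the identity type can serve as equality on a subtype $V$ of $M$. This subtype consists of the *iterative sets*, the trees in which no node has a repeated subtree. His theorem has three parts.

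1. $V$ is a mere set, membership is a mere proposition, and the elements of each set form an essentially small type. The structure $(V,\in)$ satisfies extensionality, $\in$-induction, empty set, pairing, union, restricted separation, replacement, natural numbers and exponentiation. These are the axioms he verifies for the constructive set theory of Myhill (1975), with the schemas quantified over type-theoretic predicates.
2. $V$ is the quotient of $M$ by bisimulation.
3. $V$ is equivalent to the higher inductive type in Section 10.5 of "Homotopy Type Theory" (Univalent Foundations Program 2013, hereafter "the book").

We prove all three parts by a shorter route.

## 1.1 The subtype and the quotient at once

The original proof begins with multisets (Gylterud 2016a). It characterises equality in W-types and computes the identity type of $M$, which shows that $M$ is locally small. A lemma on fibrewise equivalences then gives extensionality for multisets. These results are restricted to $V$ and used to form images, while exponentials and natural numbers are imported from the multiset model. Bisimulation enters at the end, where two more inductive arguments show that every tree is bisimilar to a unique iterative set.

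Later accounts have streamlined and generalised this. Gratzer, Gylterud, Mörtberg and Stenholm (2024) give a compact proof that $V$ is a mere set, still by way of the identity type of $M$ and multiset extensionality. Gylterud and Stenholm (2023) exhibit $V$ as an initial algebra and derive the axioms for fixed points of the corresponding functor, using small images in the sense of Rijke (2017). They treat all type levels, which we do not attempt.

Here we prove the last statement of the original argument first, directly from the definitions:

> For each tree $x$ there is an iterative set $\operatorname{nf}x$ such that $(x\approx v)\simeq(\operatorname{nf}x=v)$ for all $v:V$.

This may look circular. To normalise a tree we must remove repetitions among its normalised subtrees, and for that equality in $V$ must be small and propositional. But we need this only for the normal forms of the subtrees, and the induction hypothesis says that equality with such a normal form is a bisimulation, which is small and propositional by definition. The induction step is then the existence and uniqueness of the image of a function. This one step replaces the multiset theory, the separate proofs of local smallness, extensionality and the image lemma, and the two closing arguments.

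The ingredients have earlier sources. The statement above follows from Section 8 of Gylterud (2016b), and is a form of the Mostowski collapse. Forming a small image as a quotient by bisimulation, and identifying it by univalence, is how Lemma 10.5.6 of the book treats the higher inductive type. A similar comparison of two embeddings proves extensionality of $V$ in the TypeTopology library (Escardó et al.). Kirst and Smolka (2018) build an extensional model from a normaliser for Aczel's trees, which they obtain from a description axiom. The families in Sections 4 and 5 are essentially Aczel's. Our contribution is the observation that the normal form statement can serve as its own induction hypothesis, with no prior knowledge of equality in $M$ or $V$.

## 1.2 Outline

Section 2 contains the definitions and Section 3 the induction. Part 1 of the theorem is proved in Section 4, and Section 5 adds Gylterud's two unconditional collection principles. Parts 2 and 3 are proved in Section 6.

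## 1.3 Notation

We work in Martin-Löf type theory with function extensionality and propositional truncation.

- $\exists$ and $\vee$ are truncated. "Proposition" means mere proposition. "There is", without "merely", refers to an explicit construction.
- $U$ is a univalent universe, whose decoding we suppress. Its types are called *small*. It contains $0$, $1$ and $\mathbb N$, and is closed under $\Pi$, $\Sigma$, $+$, truncation and set quotients.
- Closure under set quotients means the following. For $A:U$ and an equivalence relation $\sim$ valued in small propositions, there is a small mere set $A/{\sim}$ with a surjection $[-]:A\to A/{\sim}$ identifying related elements. Every map from $A$ to a mere set which identifies related elements factors through it. See also Remark 4:8.
- Maps $f:A\to X$ and $g:B\to X$ *have the same image* if
$$\Big(\prod_{a:A}\exists(b:B)\ f\,a=g\,b\Big)\times\Big(\prod_{b:B}\exists(a:A)\ f\,a=g\,b\Big).$$

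We use three general facts from the book.

- A map is an embedding if and only if its fibres are propositions, and a surjective embedding is an equivalence (Lemma 7.6.2, Theorem 4.6.3). In particular, an injective surjection between mere sets is an equivalence.
- If $\sum_v R\,v$ is contractible and $R\,c$ holds, then $R\,v\simeq(c=v)$ for all $v$ (Theorem 5.8.2).
- To prove a statement about all equivalences between small types, it suffices to prove it for identity maps (Corollary 5.8.5, a form of univalence).

# 2 Trees and iterative sets

**Definition 2:1.** Let $M:=W_{A:U}A$, with constructor $\sup A\,f$ for $A:U$ and $f:A\to M$. Define by recursion
$$\operatorname{itset}(\sup A\,f):=(f\text{ is an embedding})\times\prod_{a:A}\operatorname{itset}(f\,a),$$
and put $V:=\sum_{x:M}\operatorname{itset}x$.

By induction, $\operatorname{itset}x$ is a proposition. So the projection $V\to M$ is an embedding, and we leave it implicit. A map into $V$ is an embedding exactly when it is one as a map into $M$. The elements of $V$ are therefore the trees $v=\sup\bar v\,\tilde v$ with $\bar v:U$ and an embedding $\tilde v:\bar v\hookrightarrow V$.

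Induction on $M$, applied to the family $x\mapsto\prod_{p:\operatorname{itset}x}P\,(x,p)$, gives *induction on $V$*. That is, for any type family $P$ on $V$, we may assume $\prod_i P\,(\tilde v\,i)$ when proving $P\,v$.

**Definition 2:2.** For $z,v:V$, let $z\in v:=\sum_{i:\bar v}\tilde v\,i=z$.

This is a fibre of an embedding, and hence a proposition. Contracting the equation gives, for any type family $P$ on $V$,
$$\Big(\prod_{z:V}z\in v\to P\,z\Big)\simeq\prod_{i:\bar v}P\,(\tilde v\,i),\qquad
\Big(\sum_{z:V}(z\in v)\times P\,z\Big)\simeq\sum_{i:\bar v}P\,(\tilde v\,i).\tag{1}$$
In particular, $\sum_z z\in v$ is equivalent to the small type $\bar v$.

**Definition 2:3.** *Bisimulation* is the relation on $M$, valued in small propositions, defined by recursion on the first argument:
$$\sup A\,f\approx\sup B\,g:=\Big(\prod_{a:A}\exists(b:B)\ f\,a\approx g\,b\Big)\times\Big(\prod_{b:B}\exists(a:A)\ f\,a\approx g\,b\Big).$$

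It is an equivalence relation, each law following by induction on the first tree. For reflexivity take $b:=a$, for symmetry exchange the two factors, and for transitivity compose the witnesses.

# 3 Normal forms

**Theorem 3:1.** For each $x:M$ there is $\operatorname{nf}x:V$ such that $(x\approx v)\simeq(\operatorname{nf}x=v)$ for all $v:V$.

*Proof:* By induction on $x\equiv\sup A\,f$. The induction hypothesis provides $h:A\to V$ with
$$(f\,a\approx z)\simeq(h\,a=z)\qquad\text{for all }a:A\text{ and }z:V.\tag{2}$$
Substituting (2) into Definition 2:3, we find that for $v:V$,
$$x\approx v\quad\leftrightarrow\quad h\text{ and }\tilde v\text{ have the same image.}\tag{3}$$
Let $I:=\sum_{z:V}\exists(a:A)\ h\,a=z$ be the image of $h$, with inclusion $\iota:I\hookrightarrow V$. We show that exactly one $v$ satisfies (3).

*Existence.* By (2), each type $h\,a=z$ is a proposition. Every $\iota\,p$ is merely of the form $h\,a$, and $\iota$ is an embedding, so $I$ is a mere set. By (2) again, the small relation
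$$a\sim a'\ :=\ f\,a\approx h\,a'$$
is equivalent to $h\,a=h\,a'$, and is thus an equivalence relation. The surjection $A\to I$ given by $h$ therefore descends to a surjection $e:A/{\sim}\to I$. This map is injective, since $e[a]=e[a']$ implies $a\sim a'$. Hence $e$ is an equivalence, and $\iota\circ e$ is an embedding with the same image as $h$. So
$$c:=\sup\,(A/{\sim})\,(\iota\circ e)$$
is an iterative set, and $x\approx c$ by (3).

*Uniqueness.* Suppose $x\approx v$. By (3), the embedding $\tilde v$ factors through $\iota$ by a surjective embedding $\bar v\to I$, which is an equivalence. Composing with $e^{-1}$ gives an equivalence $d:\bar v\simeq A/{\sim}$ with $\tilde c\circ d$ homotopic to $\tilde v$. Now $\sup B\,(k\circ d)=\sup C\,k$ for any equivalence $d:B\simeq C$ of small types and any $k:C\to M$, since by univalence it suffices to check this for $d$ the identity. With function extensionality, this gives $v=c$.

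As $\approx$ is propositional, $\sum_{v:V}x\approx v$ is contractible with centre $c$. Hence $(x\approx v)\simeq(c=v)$, and we put $\operatorname{nf}x:=c$. ∎

**Corollary 3:2.** For $u,v:V$ we have $\operatorname{nf}v=v$ and $(u=v)\simeq(u\approx v)$. In particular, $V$ is a mere set, and its identity types are equivalent to small propositions.

*Proof:* Reflexivity of $\approx$ and Theorem 3:1 give $\operatorname{nf}v=v$. Then $(u\approx v)\simeq(\operatorname{nf}u=v)\simeq(u=v)$. ∎

**Definition 3:3.** For $A:U$ and any $f:A\to V$, let $\{f\,a\mid a:A\}:=\operatorname{nf}(\sup A\,f)$.

**Corollary 3:4.** We have $\{f\,a\mid a:A\}=v$ if and only if $f$ and $\tilde v$ have the same image. Consequently,
$$z\in\{f\,a\mid a:A\}\quad\leftrightarrow\quad\exists(a:A)\ f\,a=z.\tag{4}$$

*Proof:* By Theorem 3:1 the equation is equivalent to $\sup A\,f\approx v$. Unfold this, and replace $\approx$ by $=$ using Corollary 3:2. For (4), take $v$ to be $\{f\,a\mid a:A\}$ itself. ∎

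# 4 $V$ models constructive set theory

We have seen that $V$ is a mere set, that $\in$ is propositional and that the elements of a set form an essentially small type. It remains to verify the axioms. Each set whose existence is required will be an instance of Definition 3:3, so there are no further embeddings to check.

## 4.1 Extensionality and ∈-induction

**Proposition 4:1.** For $u,v:V$ we have $u=v\leftrightarrow\prod_{z:V}(z\in u\leftrightarrow z\in v)$.

*Proof:* From left to right, transport. Conversely, the right-hand side says that $\tilde u$ and $\tilde v$ have the same image. So $u=\operatorname{nf}u=\{\tilde u\,i\mid i:\bar u\}=v$ by Corollary 3:4. ∎

**Proposition 4:2.** Let $P$ be any type family on $V$. If $\prod_z(z\in v\to P\,z)$ implies $P\,v$ for each $v$, then $P\,v$ holds for all $v$.

*Proof:* By (1), this is induction on $V$. ∎

## 4.2 Empty set, pairing, union and separation

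**Proposition 4:3.** Let $u,v:V$, and let $P$ be a family of small propositions on $V$. For each condition on $z$ in the first column below, there is a set whose elements are exactly the $z$ satisfying it.

| Condition on $z$ | Set | Index type | Family |
|---|---|---|---|
| $\bot$ | $\emptyset$ | $0$ | the empty map |
| $z=u\vee z=v$ | $\{u,v\}$ | $1+1$ | $u$ on the left, $v$ on the right |
| $\exists(y:V)\ y\in u\wedge z\in y$ | $\bigcup u$ | $\sum_{i:\bar u}\overline{\tilde u\,i}$ | $(i,j)\mapsto\widetilde{(\tilde u\,i)}\,j$ |
| $z\in u\wedge P\,z$ | $\{z\in u\mid P\,z\}$ | $\sum_{i:\bar u}P\,(\tilde u\,i)$ | $(i,p)\mapsto\tilde u\,i$ |

*Proof:* Apply Definition 3:3 to the given family. By (1), the right-hand side of (4) is equivalent to the stated condition. ∎

The last row covers every restricted formula, because such a formula defines a small proposition up to equivalence. Indeed, $u=v$ is equivalent to $u\approx v$, and $z\in v$ to $\exists(i:\bar v)\ \tilde v\,i\approx z$. By (1), bounded quantifiers range over small types, and $U$ is closed under the connectives.

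## 4.3 Replacement

**Proposition 4:4.** Let $P$ be any propositional relation on $V$. Suppose that for each $x\in u$ there merely exists a unique $y$ with $P\,x\,y$. Then there is $b:V$ with $y\in b\leftrightarrow\exists(x:V)\ x\in u\wedge P\,x\,y$ for all $y$.

*Proof:* For $i:\bar u$, the type $\sum_y P\,(\tilde u\,i)\,y$ is a merely inhabited proposition, so it has an element. Call its first component $F\,i$. Then $F\,i=y\leftrightarrow P\,(\tilde u\,i)\,y$, so $b:=\{F\,i\mid i:\bar u\}$ works by (4) and (1). ∎

Replacement along a function $G:V\to V$ is the case $P\,x\,y:=(G\,x=y)$.

## 4.4 Natural numbers

Write $\{u\}:=\{u,u\}$ and $S\,u:=\bigcup\{u,\{u\}\}$. Define $\nu:\mathbb N\to V$ by $\nu\,0:=\emptyset$ and $\nu(k+1):=S(\nu\,k)$, and let $\omega:=\{\nu\,k\mid k:\mathbb N\}$.

**Proposition 4:5.** We have $z\in\omega\leftrightarrow\big(z=\emptyset\vee\exists(y:V)\ y\in\omega\wedge z=S\,y\big)$. A propositional predicate which holds of $\emptyset$ and is preserved by $S$ on $\omega$ holds on all of $\omega$. Moreover, $\nu$ is injective.

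*Proof:* By (4), the elements of $\omega$ are the values of $\nu$. The first claim follows by cases on $k$, and the second by induction on $k$. If $j<k$ then $\nu\,j\in\nu\,k$, by induction on $k$. No set belongs to itself, by Proposition 4:2, so $\nu\,j\neq\nu\,k$. Trichotomy on $\mathbb N$ now gives injectivity. ∎

## 4.5 Exponentials

**Lemma 4:6.** The pairing $\langle x,y\rangle:=\{\{x\},\{x,y\}\}$ is injective.

*Proof:* Suppose $\langle x,y\rangle=\langle x',y'\rangle$. Then $\{x\}$ is $\{x'\}$ or $\{x',y'\}$, so it contains $x'$, and $x=x'$. Taking unions gives $\{x,y\}=\{x,y'\}$. Thus $y$ is $x$ or $y'$, and $y'$ is $x$ or $y$. In all four cases $y=y'$. ∎

Any other injective pairing works equally well below. Let $\operatorname{Fun}u\,v\,c$ be the proposition that every element of $c$ is a pair $\langle x,y\rangle$ with $x\in u$ and $y\in v$, and that for each $x\in u$ exactly one $y$ has $\langle x,y\rangle\in c$.

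**Proposition 4:7.** For $u,v:V$ there is $v^u:V$ with $c\in v^u\leftrightarrow\operatorname{Fun}u\,v\,c$ for all $c$.

*Proof:* For $\varphi:\bar u\to\bar v$, let $\Gamma\varphi:=\{\langle\tilde u\,i,\tilde v(\varphi\,i)\rangle\mid i:\bar u\}$, and put $v^u:=\{\Gamma\varphi\mid\varphi:\bar u\to\bar v\}$. Since the pairing and $\tilde u$ are injective, $\langle\tilde u\,i,y\rangle\in\Gamma\varphi$ holds exactly when $y=\tilde v(\varphi\,i)$. So each $\Gamma\varphi$ is a function from $u$ to $v$.

Conversely, assume $\operatorname{Fun}u\,v\,c$. For $i:\bar u$, the unique $y$ with $\langle\tilde u\,i,y\rangle\in c$ belongs to $v$. A proof of $y\in v$ contains an index $\varphi\,i:\bar v$ with $\tilde v(\varphi\,i)=y$. This defines $\varphi$, and every element of $\Gamma\varphi$ lies in $c$. Every element of $c$ has the form $\langle\tilde u\,i,y\rangle$, and uniqueness forces $y=\tilde v(\varphi\,i)$. Hence $c=\Gamma\varphi$ by extensionality. ∎

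This completes part 1.

**Remark 4:8.** Gylterud's list of assumptions mentions quotients of mere sets, while his image lemma is stated for families over arbitrary small types. Our convention follows the lemma, but part 1 holds under the narrower assumption too.

To see this, run the induction of Theorem 3:1 over iterative sets only, with $\operatorname{nf}x:=x$. Then $h$ is already an embedding, so $A$ itself takes the place of $A/{\sim}$. This gives Corollary 3:2 and extensionality without any quotient, and it follows that each $\bar v$ is a mere set. One more use of the induction step gives Definition 3:3 and Corollary 3:4 whenever $A$ is a mere set, as all index types in Sections 4 and 5 are. Parts 2 and 3 concern arbitrary branching types and use images of arbitrary small families, as in the original proof.

# 5 Collection axioms

Gylterud also proves forms of strong collection and subset collection in which only the last existential quantifier is truncated. For a type family $P$ on $V\times V$, say that $b$ *collects $P$ over $u$* if
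$$\prod_{x:V}\Big(x\in u\to\sum_{y:V}(y\in b)\times P\,x\,y\Big)\quad\text{and}\quad\prod_{y:V}\Big(y\in b\to\exists(x:V)\ (x\in u)\times P\,x\,y\Big).$$

**Proposition 5:1.** Let $u,v:V$.

1. If $\prod_x\big(x\in u\to\sum_y P\,x\,y\big)$, then there is a set which collects $P$ over $u$.
2. There is $c:V$ such that, for every $P$ with $\prod_x\big(x\in u\to\sum_y(y\in v)\times P\,x\,y\big)$, there is $d\in c$ which collects $P$ over $u$.

*Proof:* In the first case, (1) gives $F:\bar u\to V$ with $P\,(\tilde u\,i)\,(F\,i)$ for all $i$. By (1) and (4), the set $\{F\,i\mid i:\bar u\}$ collects $P$ over $u$. In the second case, (1) gives such an $F$ of the form $\tilde v\circ\varphi$. So we may take $c:=\big\{\{\tilde v(\varphi\,i)\mid i:\bar u\}\ \big|\ \varphi:\bar u\to\bar v\big\}$. ∎

The fully truncated collection axioms are not part of the theorem. Gylterud derives such forms only from additional principles about $U$.

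# 6 Equivalence with the quotient and the higher inductive type

**Proposition 6:1.** The map $\operatorname{nf}$ induces an equivalence $M/{\approx}\ \simeq V$.

*Proof:* Theorem 3:1 gives $y\approx\operatorname{nf}y$. Therefore
$$x\approx y\ \leftrightarrow\ x\approx\operatorname{nf}y\ \leftrightarrow\ \operatorname{nf}x=\operatorname{nf}y.$$
So $\operatorname{nf}$ descends to an injection from $M/{\approx}$ into the mere set $V$. It is surjective because $\operatorname{nf}v=v$. ∎

Let $H$ be the cumulative hierarchy of the book (Definition 10.5.1). It is a mere set with a point constructor $\operatorname{set}A\,f$, for $A:U$ and $f:A\to H$. Its path constructor identifies $\operatorname{set}A\,f$ and $\operatorname{set}B\,g$ when $f$ and $g$ have the same image. Membership is defined so that $z\in\operatorname{set}A\,f$ means $\exists(a:A)\ z=f\,a$. We need only two special cases of its eliminator.

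- *Recursion.* Let $X$ be a mere set, and let $s:\prod_{A:U}(A\to X)\to X$ take equal values on families with the same image. Then there is $\alpha:H\to X$ with $\alpha(\operatorname{set}A\,f)=s\,A\,(\alpha\circ f)$.
- *Induction.* A propositional predicate holds on all of $H$ if it holds of $\operatorname{set}A\,f$ whenever it holds of every $f\,a$.

**Proposition 6:2.** There is an equivalence $V\simeq H$ which preserves and reflects membership.

*Proof:* By Corollary 3:4, the set $\{f\,a\mid a:A\}$ depends only on the image of $f$. Recursion on $H$ and on $M$ therefore gives maps $\alpha:H\to V$ and $\beta:M\to H$ with
$$\alpha(\operatorname{set}A\,f)=\{\alpha(f\,a)\mid a:A\},\qquad\beta(\sup A\,f)=\operatorname{set}A\,(\beta\circ f).$$
We restrict $\beta$ to $V$.

For $f:A\to V$ and $v:=\{f\,a\mid a:A\}$, the maps $\tilde v$ and $f$ have the same image. Hence so do $\beta\circ\tilde v$ and $\beta\circ f$, and the path constructor gives $\beta\,v=\operatorname{set}A\,(\beta\circ f)$. It follows that, for all $g:A\to H$ and $u:V$,
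$$\beta(\alpha(\operatorname{set}A\,g))=\operatorname{set}A\,(\beta\circ\alpha\circ g),\qquad\alpha(\beta\,u)=\{\alpha(\beta(\tilde u\,i))\mid i:\bar u\}.$$
By the first equation and induction on $H$, the composite $\beta\circ\alpha$ is the identity. By the second equation, induction on $V$ and $\{\tilde u\,i\mid i:\bar u\}=u$, so is $\alpha\circ\beta$.

Finally, $\beta\,z\in\beta\,u$ means $\exists(i:\bar u)\ \beta\,z=\beta(\tilde u\,i)$. Since $\beta$ is injective on $V$, this is equivalent to $z\in u$. ∎

# References

Aczel, P. (1978). "The type theoretic interpretation of constructive set theory". In: *Logic Colloquium '77*. North-Holland, pp. 55–66.

Escardó, M. H. et al. *TypeTopology*. Agda library, modules on iterative sets.

Gratzer, D., H. R. Gylterud, A. Mörtberg and E. Stenholm (2024). "The category of iterative sets in homotopy type theory and univalent foundations". arXiv:2402.04893.

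Gylterud, H. R. (2016a). "Multisets in type theory". arXiv:1610.08027.

Gylterud, H. R. (2016b). "From multisets to sets in homotopy type theory". arXiv:1612.05468.

Gylterud, H. R. and E. Stenholm (2023). "Univalent material set theory". arXiv:2312.13024.

Kirst, D. and G. Smolka (2018). "Large model constructions for second-order ZF in dependent type theory". In: *Certified Programs and Proofs (CPP 2018)*.

Myhill, J. (1975). "Constructive set theory". In: *Journal of Symbolic Logic* 40, pp. 347–382.

Rijke, E. (2017). "The join construction". arXiv:1701.07538.

Univalent Foundations Program (2013). *Homotopy Type Theory: Univalent Foundations of Mathematics*. Institute for Advanced Study.
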